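\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\title[Normal forms of gentle algebras]%
  {Derived normal forms of gentle algebras \\ with any number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\oSigma}{\overline{\Sigma}}

\begin{document}

\begin{abstract}
We give one explicit representative of each derived equivalence class of gentle algebras, which extends Bobi\'nski's list for two cycles to any number of cycles. For this purpose we find the exact range of the complete derived invariant of gentle algebras. As a consequence we determine which proper partially wrapped Fukaya categories of graded surfaces have a tilting object.
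\end{abstract}

\maketitle

\section*{Introduction and the main result}

We work over an algebraically closed field $k$, and algebras are finite-dimensional, basic and connected. We write $\bbN$ for the set of nonnegative integers and $[i, j]$ for $\{ l \in \bbZ : i \leq l \leq j \}$.

Gentle algebras~\cite{AS} form a class which is closed under derived equivalence~\cite{SZ}, so one may ask for a list containing exactly one member of each derived equivalence class. Call a gentle algebra $c$-cycle if its quiver has $c - 1$ more arrows than vertices. Such lists are known for $c = 0$~\cite{AH} and for $c = 1$~\cite{AS, BGS, Vossieck}. For $c = 2$ the list was completed by Bobi\'nski~\cite{Bobinski}, following work of Avella-Alaminos~\cite{Avella}, Bobi\'nski and Malicki~\cite{BM}, and Amiot~\cite{Amiot} (see also~\cite{Kalck}). In this paper we give the list for all $c$. We first describe its members.

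A \emph{word system} is a nonempty finite family $W$ of nonempty words in which every letter occurs exactly twice, and which cannot be divided into two nonempty subfamilies without a common letter. It defines a gentle algebra $\Lambda (W)$. The vertices are the letters, and any two adjacent positions in a word give an arrow from the left letter to the right one. A path of length two is a relation unless it comes from three consecutive positions in a word.

A word of length $l$ has $l + 1$ \emph{gaps}: an initial one, $l - 1$ inner ones, and a final one. There are two kinds of \emph{moves} between gaps. A \emph{step} $\sS$ leads from the gap just before an occurrence of a letter to the gap just after the other occurrence of this letter. A \emph{jump} $\sJ$ leads from the final gap of a word to its initial gap. The moves form a permutation of the gaps, whose cycles are the \emph{faces} of $W$. A face has \emph{type} $(n, m)$ if it consists of $n$ jumps and $n + m$ steps. Thus $m$ is the number of its inner gaps.

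For $\nu, \mu \in \bbN$, a \emph{$(\nu, \mu)$-segment} is a sequence of distinct consecutive moves
\[
p_0 \to p_1 \to \cdots \to p_{\mu + 2 \nu}
\]
which reads $\sS^\mu (\sS \sJ)^\nu$. Let $(n, m) \in \bbN^2$ be nonzero, with $n \leq \nu$ and $m \leq \mu + 1$. To \emph{cut off} $(n, m)$ from the segment means to insert a new letter into the gaps $p_{\mu + 1 - m}$ and $p_{\mu + 2 n}$ (twice into the same gap if they coincide). The part of the segment between these gaps is then replaced by one step, and a $(\nu - n, \mu + 2 - m)$-segment remains (Lemma~\ref{lemma cut}).

Our algebras depend on two parameters. The first one is a \emph{datum}, that is, a multiset $\phi = [(n_1, m_1), \ldots, (n_b, m_b)]$ of nonzero elements of $\bbN^2$ such that
\[
N := \sum_{i = 1}^b n_i \geq 1 \qquad \text{and} \qquad \sum_{i = 1}^b (m_i - n_i - 2) = 4 g - 4 \quad \text{for some } g \in \bbN.
\]
Put $\kappa_i := m_i - n_i - 2$ and $\kappa := \gcd (\kappa_1, \ldots, \kappa_b) \in \bbN$. The second parameter is a \emph{label} $\theta$ taken from the following finite set $\Theta (\phi)$.
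\begin{itemize}

\item
If $g = 0$, then $\Theta (\phi) := \{ \ast \}$.

\item
If $g = 1$, then $\Theta (\phi)$ consists of those $d \in \bbN$ with $\kappa \in d \bbZ$ which satisfy one of the conditions
\begin{enumerate}
\item[(i)] $1 \leq d \leq N$,
\item[(ii)] $d = 0$ and $N \geq 2$,
\item[(iii)] $d = N + 1$ and $(N - 1, 0)$ occurs in $\phi$.
\end{enumerate}

\item
If $g \geq 2$, then
\[
\Theta (\phi) :=
\begin{cases}
\{ \odd \} & \text{if $N = 1$ or $\kappa$ is odd},
\\
\{ \odd, \even \} & \text{if $N \geq 2$ and $\kappa \equiv 2 \bmod 4$},
\\
\{ \odd, \even_0, \even_1 \} & \text{if $N \geq 2$ and $\kappa \equiv 0 \bmod 4$}.
\end{cases}
\]

\end{itemize}

For possibly empty words $U_1, \ldots, U_l$ and new letters $e_1, \ldots, e_{l - 1}$ let
\[
\langle U_1, \ldots, U_l \rangle := (U_1 e_1, \; e_1 U_2 e_2, \; \ldots, \; e_{l - 1} U_l),
\]
where $\langle U_1 \rangle := (U_1)$. Given $\phi$ and $\theta \in \Theta (\phi)$, we define a word system called the \emph{core}, a pair $(\nu, \mu)$, and a multiset $\phi'$.
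\begin{enumerate}

\item[(A)]
If $g = 0$ and $N = 1$, the core is $(x x)$, $(\nu, \mu) := (1, 0)$, and $\phi'$ is $\phi$ with one copy of $(0, 1)$ removed.

\item[(B)]
If $g = 1$ and $\theta = 0$, the core is the word $x y z$ followed by the $N - 1$ words of $\langle x y z, \varnothing, \ldots, \varnothing \rangle$. Moreover, $(\nu, \mu) := (N - 1, N)$ and $\phi' := \phi$.

\item[(C)]
If $g = 1$ and $\theta = N + 1$, take the core from (B) and add a new letter $f$ at the beginning of its second word and at the end of its last word. Here $(\nu, \mu) := (1, N + 4)$, and $\phi'$ is $\phi$ with one copy of $(N - 1, 0)$ removed.

\item[(D)]
In the remaining cases put $j := \theta$ if $g = 1$, $j := 2$ if $\theta \in \{ \even, \even_0, \even_1 \}$, and $j := 1$ otherwise. Let
\begin{align*}
U & := x_1 y_1 \, x_2 y_2 \cdots x_g y_g,
\\
V & :=
\begin{cases}
x_g y_g \cdots x_3 y_3 \, x_1 y_1 \, x_2 y_2 & \text{if $\theta = \even_1$},
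\\
x_g y_g \cdots x_2 y_2 \, x_1 y_1 & \text{otherwise}.
\end{cases}
\end{align*}
The core is $\langle U_1, \ldots, U_N \rangle$, where $U_1 := U$ and $U_j := V$ if $j > 1$, $U_1 := U V$ if $j = 1$, and the other $U_i$ are empty. Moreover, $(\nu, \mu) := (N, N + 4 g - 2)$ and $\phi' := \phi$.

\end{enumerate}
In each case a $(\nu, \mu)$-segment starts at the initial gap of the first word of the core. Order the pairs $(n, m)$ of $\phi'$ by increasing $m$, and for equal $m$ by increasing $n$. Cut them off from this segment one after another, except for the last one. We denote the resulting word system by $W (\phi, \theta)$ and its algebra by $\Lambda (\phi, \theta)$. We check in Section~\ref{section proof} that all these instructions can be carried out.

For example, $\phi = [(1, 0), (1, 6)]$ has $N = 2$, $g = 1$ and $\Theta (\phi) = \{ 1, 3 \}$. Up to the names of letters, $W (\phi, 1) = (x y x y e, \, u e u)$ and $W (\phi, 3) = (x y z, \, f x y z f)$. So $\Lambda (\phi, 3)$ has the quiver
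\[
\xymatrix@C=3pc{
x \ar@<0.5ex>[r]^{\alpha_1} \ar@<-0.5ex>[r]_{\beta_1} & y \ar@<0.5ex>[r]^{\alpha_2} \ar@<-0.5ex>[r]_{\beta_2} & z \ar[ld]^{\beta_3}
\\
& f \ar[lu]^{\beta_0}}
\]
and its relations are the path $z \to f \to x$ and the paths of length two which contain both an $\alpha$ and a $\beta$.

Our main result is the following.

\begin{theorem} \label{main theorem}
Let $\phi$ run through all data and $\theta$ through $\Theta (\phi)$.
\begin{enumerate}

\item
Every gentle algebra is derived equivalent to some $\Lambda (\phi, \theta)$.

\item
Different pairs $(\phi, \theta)$ give algebras which are not derived equivalent.

\end{enumerate}
The algebra $\Lambda (\phi, \theta)$ is $(2 g + b - 1)$-cycle and has $N + 2 g + b - 2$ vertices.
\end{theorem}

For two cycles we have $(g, b) = (0, 3)$ or $(g, b) = (1, 1)$. The former case corresponds to the families $\Lambda_1$ and $\Lambda_2$ of~\cite{Bobinski}. In the latter $\phi = [(p, p + 2)]$, with $\Theta (\phi) = [0, p]$ for $p \geq 2$ and $\Theta (\phi) = \{ 1 \}$ for $p = 1$. These are the classes of the algebras $\Lambda_0 (p, r)$ of~\cite{Bobinski}.

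It is already known how to decide whether two given gentle algebras are derived equivalent. The multiset $\phi_W$ of the types of the faces of $W$ is the invariant of Avella-Alaminos and Geiss~\cite{AG}. Lekili and Polishchuk~\cite{LP} supplemented it with an invariant $\theta_W$ of a line field on a surface, and Amiot, Plamondon and Schroll~\cite{APS} proved that $(\phi_W, \theta_W)$ is a complete derived invariant (see also the independent work of Opper~\cite{Opper}). These results do not say which values the invariant takes: every line field comes from a graded gentle algebra, but not necessarily from one concentrated in degree zero. What we have to prove is therefore the following.

\begin{theorem} \label{main theorem bis}
If $W$ is a word system, then $\phi_W$ is a datum and $\theta_W \in \Theta (\phi_W)$. Conversely, if $\phi$ is a datum and $\theta \in \Theta (\phi)$, then $W := W (\phi, \theta)$ is well defined, $\phi_W = \phi$ and $\theta_W = \theta$.
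\end{theorem}

In particular, exactly $|\Theta (\phi)|$ derived equivalence classes share the invariant $\phi$. We record two more consequences. Jin, Schroll and Wang~\cite{JSW} determined which partially wrapped Fukaya categories of surfaces have a silting object. For proper categories we can answer the same question for tilting objects. The invariant $\theta (\eta)$ used below is recalled in Subsection~\ref{subsection invariant}.

\begin{corollary} \label{corollary Fukaya}
Let $\Sigma$ be a compact connected oriented surface of genus $g$ with a line field $\eta$ and a set $M$ of $N \geq 1$ stops, other than a disc with one stop. Assume that the $i$-th boundary component carries $n_i \geq 1$ stops and has winding number $w_i$, the signs being such that $\sum w_i = 2 \chi (\Sigma)$. The partially wrapped Fukaya category $\calW (\Sigma, M, \eta)$ has a tilting object if and only if $w_i \leq n_i$ for all $i$ and one of the following holds:
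\begin{enumerate}

\item
$g = 0$;

\item
$g = 1$ and $1 \leq \theta (\eta) \leq N$;

\item
$g = 1$, $\theta (\eta) = 0$ and $N \geq 2$;

\item
$g = 1$, $\theta (\eta) = N + 1$ and $w_i = n_i = N - 1$ for some $i$;

\item
$g \geq 2$, and $N \geq 2$ or $\theta (\eta) = \odd$.

\end{enumerate}
\end{corollary}

\begin{corollary} \label{corollary count}
For fixed $c$ and $v \to \infty$, the number of derived equivalence classes of gentle $c$-cycle algebras with $v$ vertices is
\[
\frac{v^{2 c}}{(c + 1)! \, (c!)^2} + O (v^{2 c - 1}).
\]
\end{corollary}

Listing the pairs $(\phi, \theta)$ one finds $2$, $8$, $30$ and $102$ classes of gentle algebras with $1$, $2$, $3$ and $4$ vertices. The number $8$ agrees with~\cite[Example~3.7]{BH}.

The list in~\cite{Bobinski} is also a classification up to tilting-cotilting equivalence. This does not extend to all $c$, since Ni~\cite{Ni} has shown that the two relations differ for every $c \geq 4$. We consider only derived equivalence.

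Section~\ref{section preliminaries} recalls the complete invariant and contains two lemmas on word systems. The theorems and the corollaries are proved in Section~\ref{section proof}.

Some cases of Theorem~\ref{main theorem bis} were known. Avella-Alaminos~\cite{Avella} realized the data with $g = 0$ and $b = 3$. The closest recent work is that of Chang and Tang~\cite{CT} on gentle algebras of finite global dimension, which is the case when all $n_i$ are positive. They construct, in every genus, ribbon graphs with prescribed lengths of forbidden threads, and they control the line field in these constructions, so in this case the existence part of our theorem overlaps with their work. In their setting they also note the bound $d \leq N$ for $\kappa = 0$, the need for $N \geq 2$ when $b = 1$ and the label is $0$ or even, and the existence of both Arf invariants for $[(2, 4 g)]$. Their main theorems describe the global dimensions in the class of a given algebra. Here we determine the set of all classes, for arbitrary global dimension and including the exact answer in genus one, and we give representatives. Starting from one face and splitting it is a familiar idea; compare the breaking up of zeros of differentials in~\cite{KZ}.

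\section{Preliminaries} \label{section preliminaries}

\subsection{Word systems and ribbon graphs}

Every gentle algebra is isomorphic to $\Lambda (W)$ for a word system $W$. To obtain $W$, write down the vertices along each maximal nonzero path of positive length, and add one-letter words until every vertex occurs twice. This encoding by permitted threads is used in~\cite{Avella}.

The same information is carried by the ribbon graph $G_W$ of~\cite{OPS, Schroll}. Its vertices are the words, its edges are the letters, and the half-edges at a vertex are the positions in the word, in their cyclic order. Let $\Sigma_W$ be the oriented surface obtained by thickening $G_W$. Its boundary components correspond to the faces of $W$. Capping them with discs gives a closed surface $\oSigma_W$, whose genus we call the genus of $W$.

The inner gaps which a face visits between two successive jumps are the arrows of a forbidden thread, and a face without jumps is an oriented cycle with full relations. In this way $\phi_W$ is identified with the invariant of Avella-Alaminos and Geiss of $\Lambda (W)$; see~\cite{OPS}. For the algebra $k$ we have $W = (x, x)$ and $\phi_W = [(2, 0)]$.

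\begin{lemma} \label{lemma Euler}
If $W$ is a word system, then $\phi_W$ is a datum, for which $N$ is the number of words and $g$ is the genus of $W$. The algebra $\Lambda (W)$ has $N + 2 g + b - 2$ vertices and is $(2 g + b - 1)$-cycle.
\end{lemma}

\begin{proof}
Let $W$ have $N$ words, $v$ letters, $b$ faces and genus $g$, so that $N - v + b = 2 - 2 g$. There are $N$ jumps and $2 v - N$ inner gaps. Hence $\sum n_i = N$ and $\sum \kappa_i = 2 v - 2 N - 2 b = 4 g - 4$. The last claim holds because $\Lambda (W)$ has $v$ vertices and $2 v - N$ arrows.
\end{proof}

By a \emph{circuit} we mean a closed walk of positive length in $G_W$ which repeats no vertex and no edge. It is a simple closed curve in $\Sigma_W$, and it is nonseparating if and only if its class in $H_1 (\oSigma_W, \bbZ)$ is nonzero. The fundamental circuits of any spanning tree generate $H_1 (\oSigma_W, \bbZ)$, and they form a basis if $W$ has only one face. A basis consisting of circuits exists for every $W$. Indeed, deleting an edge which lies between two different discs of $\oSigma_W \setminus G_W$ keeps the graph connected and merges these discs, and we may repeat this until one disc is left.

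\subsection{The complete derived invariant} \label{subsection invariant}

Let $\eta$ be a line field on a compact connected oriented surface $\Sigma$ of genus $g$ with $b \geq 1$ boundary components, and let $\oSigma$ be the capped surface. We denote by $w (\gamma)$ the winding number of a simple closed curve $\gamma$, and by $w_1, \ldots, w_b$ the winding numbers of the boundary components, so that $\sum w_i = 2 \chi (\Sigma)$. The following facts can be found in~\cite[Section~1.2]{LP}.

If $g = 0$, put $\theta (\eta) := \ast$. If $g = 1$, put
\begin{equation} \label{equation gcd}
\theta (\eta) := \gcd (w (\alpha), w (\beta), w_1 + 2, \ldots, w_b + 2),
\end{equation}
where $\alpha$ and $\beta$ are simple closed curves in $\Sigma$ whose classes form a basis of $H_1 (\oSigma, \bbZ)$. This number equals the greatest common divisor of the winding numbers of all nonseparating simple closed curves.

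Let $g \geq 2$. Modulo $2$ the winding number is a linear form on $H_1 (\Sigma, \bbF_2)$. If this form is nonzero, put $\theta (\eta) := \odd$. If it is zero and some $w_i$ is divisible by $4$, put $\theta (\eta) := \even$. In the remaining case there is a function $q \colon H_1 (\oSigma, \bbF_2) \to \bbF_2$ such that
\[
q (s + t) = q (s) + q (t) + s \cdot t \qquad \text{and} \qquad q ([\gamma]) = \tfrac{1}{2} w (\gamma) + 1
\]
for all classes $s$, $t$ and all simple closed curves $\gamma$ in $\Sigma$. Then we put $\theta (\eta) := \even_a$, where $a$ is the Arf invariant of $q$. Recall that $a$ is the value which $q$ takes more often, and that it is additive for orthogonal sums.

For a word system $W$, the surface $\Sigma_W$ carries the line field $\eta_W$ associated with $\Lambda (W)$ in~\cite{APS, LP}. (In~\cite{APS} the faces without jumps appear as punctures.) We put $\theta_W := \theta (\eta_W)$. We need two formulas, both of which are instances of~\cite[Lemma~3.18]{APS}. First, the boundary component of a face of type $(n_i, m_i)$ satisfies
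\begin{equation} \label{equation boundary}
w_i = n_i - m_i, \qquad \text{that is,} \qquad w_i + 2 = - \kappa_i.
\end{equation}
Second, an oriented circuit $\gamma$ enters each word on its way at one position and leaves it at another. Call this an ascent if the former position precedes the latter, and a descent otherwise. Then
\begin{equation} \label{equation circuit}
\pm w (\gamma) = \# \{ \text{ascents of } \gamma \} - \# \{ \text{descents of } \gamma \}.
\end{equation}
The sign depends on conventions and will play no role.

In this notation~\cite[Theorem~7.4]{APS} takes the following form. There is no assumption on the global dimension.

\begin{proposition} \label{proposition APS}
Let $W$ and $W'$ be word systems. The algebras $\Lambda (W)$ and $\Lambda (W')$ are derived equivalent if and only if $\phi_W = \phi_{W'}$ and $\theta_W = \theta_{W'}$. \qed
\end{proposition}

\subsection{Cutting off faces}

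The next lemma justifies the operation described in the introduction.

\begin{lemma} \label{lemma cut}
Let a face $F$ of type $(n', m')$ of a word system $W$ contain a $(\nu, \mu)$-segment, and let $W'$ be obtained by cutting off $(n, m)$ from it.
\begin{enumerate}

\item
In $W'$ the face $F$ is replaced by two faces, of types $(n, m)$ and $(n' - n, m' + 2 - m)$. The rest of the segment, together with one new step, is a $(\nu - n, \mu + 2 - m)$-segment in the latter face. The other faces are unchanged.

\item
One can identify $\oSigma_{W'}$ with $\oSigma_W$ so that $G_W$ is a subgraph of $G_{W'}$. For a circuit $\gamma$ of $G_W$ the number $|w (\gamma)|$ is the same in $W$ and in $W'$.

\end{enumerate}
\end{lemma}

\begin{proof}
Put $p := p_{\mu + 1 - m}$ and $p' := p_{\mu + 2 n}$, and note that $\mu + 1 - m \leq \mu + 2 n$. Write $F$ as a cyclic sequence of moves $A B$, where $A$ is the part of the segment from $p$ to $p'$.

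If $p \neq p'$, the new letter divides $p$ into a left gap $p_-$ and a right gap $p_+$, and it divides $p'$ into $p_-'$ and $p_+'$. In $W'$ the sequence $A$ leads from $p_+$ to $p_-'$, and $B$ leads from $p_+'$ to $p_-$. The two new steps are $p_-' \to p_+$ and $p_- \to p_+'$. So $F$ is replaced by the faces $A \sS$ and $\sS B$. If $p = p'$, then one of $A$ and $B$ is empty, and the gap between the two new occurrences is a face consisting of one step. The conclusion is the same.

The sequence $A$ has $m + 2 n - 1$ moves, and $n$ of them are jumps. This gives the types of both faces. Within the segment, $A$ is preceded by $\sS^{\mu + 1 - m}$ and followed by $(\sS \sJ)^{\nu - n}$, which proves (1).

The new edge can be drawn inside the disc of $F$, so the closed surface is unchanged. The order of the old positions in each word is also unchanged, and (2) follows from~\eqref{equation circuit}.
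\end{proof}

\subsection{Chains}

We call a word system of the form $\langle U_1, \ldots, U_N \rangle$ a \emph{chain}. The edges $e_1, \ldots, e_{N - 1}$ of a chain form a spanning tree, and we denote by $\gamma_x$ the fundamental circuit of any other letter $x$.

\begin{lemma} \label{lemma chain}
Let $W$ be a word system with $N$ words.
\begin{enumerate}

\item
Up to the order of its words, $W$ is a chain if and only if some face contains distinct consecutive moves which read $\sJ (\sS \sJ)^{N - 1}$. In a chain these jumps take place in the words $N, N - 1, \ldots, 1$, in this order.

\item
If $W = \langle U_1, \ldots, U_N \rangle$ and the occurrences of $x$ lie in $U_i$ and $U_j$, where $i \leq j$, then $|w (\gamma_x)| = j - i + 1$.

\end{enumerate}
\end{lemma}

\begin{proof}
(1) The jump in a word $X$ is followed by one step and then by the jump in a word $Y$ exactly when the first letter of $X$ has its other occurrence at the end of $Y$. This proves the claim for chains. Conversely, given such moves, number the words $N, \ldots, 1$ in the order of their jumps. For $i \in [1, N - 1]$ there is then a letter $e_i$ which ends the $i$-th word and begins the $(i + 1)$-st one. These letters are distinct, as they join different pairs of words. Hence $W$ is a chain.

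(2) If $i = j$, then $\gamma_x$ is a loop, so it has one ascent or one descent. If $i < j$, follow $e_i, \ldots, e_{j - 1}$ and return along $x$. This circuit ascends in each of the words $i, \ldots, j$. Now use~\eqref{equation circuit}.
\end{proof}

\section{Proof of the main result} \label{section proof}

We begin with the restrictions on the invariant.

\begin{proposition} \label{proposition necessary}
If $W$ is a word system, then $\theta_W \in \Theta (\phi_W)$.
\end{proposition}

\begin{proof}
There is nothing to prove for $g = 0$, so let $g \geq 1$. Then $G_W$ has a nonseparating circuit. If $N = 1$, this circuit is a loop and has winding number $\pm 1$. Thus $\theta_W = 1$ for $g = 1$ and $\theta_W = \odd$ for $g \geq 2$, as required. From now on let $N \geq 2$.

Let $g \geq 2$ and $\theta_W \neq \odd$. By~\eqref{equation boundary} all $\kappa_i$ are even, and some $w_i$ is divisible by $4$ if and only if $\kappa \equiv 2 \bmod 4$. Hence $\theta_W \in \Theta (\phi_W)$.

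Let $g = 1$ and $d := \theta_W$. By~\eqref{equation gcd} and~\eqref{equation boundary} we have $\kappa \in d \bbZ$, so it remains to consider $d > N$. Every circuit $\gamma$ satisfies $|w (\gamma)| \leq N$ by~\eqref{equation circuit}, while $d$ divides $w (\gamma)$ if $\gamma$ is nonseparating. Therefore
\begin{equation} \label{equation zero}
w (\gamma) = 0 \quad \text{for every nonseparating circuit } \gamma.
\end{equation}
Taking circuits for $\alpha$ and $\beta$ in~\eqref{equation gcd}, we get $\kappa = d > 0$. Since $\sum \kappa_i = 0$, some $\kappa_i$ is negative, and then $\kappa_i \leq - d$. This gives $n_i - m_i \geq d - 2 \geq N - 1$. As $n_i \leq N$, the pair $(n_i, m_i)$ is one of
\[
(N, 0), \qquad (N, 1), \qquad (N - 1, 0).
\]

Every jump is preceded by a step, so in the first two cases the face reads $(\sS \sJ)^N$ or $\sS (\sS \sJ)^N$. By Lemma~\ref{lemma chain}, $W$ is then a chain and all its circuits $\gamma_x$ have nonzero winding numbers. They generate $H_1 (\oSigma_W, \bbZ)$, so one of them is nonseparating. This contradicts~\eqref{equation zero}.

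Hence $(n_i, m_i) = (N - 1, 0)$ and $\kappa_i = - (N + 1)$. Since $d$ divides $\kappa_i$ and $d > N$, we obtain $d = N + 1$, and condition (iii) holds.
\end{proof}

For the converse we fix a datum $\phi$ and a label $\theta \in \Theta (\phi)$. We will use the equality
\begin{equation} \label{equation sum}
m_1 + \cdots + m_b = N + 4 g + 2 b - 4.
\end{equation}
The definition of $\Theta (\phi)$ ensures that $N \geq 2$ in cases (B) and (C), and that $j \leq N$ in case (D). So the core is defined. The multiset $\phi'$ is defined as well. Only case (A) needs an argument: there $b - 1$ pairs of $\phi$ have the form $(0, m)$ with $m \geq 1$, and $\sum m_i = 2 b - 3$, so one of them is $(0, 1)$.

\begin{lemma} \label{lemma core}
The core has genus $g$. Read from the initial gap of the first word, the face $F$ through this gap is
\[
\begin{cases}
\sS^\mu (\sS \sJ)^\nu & \text{in cases \textup{(A)}, \textup{(C)} and \textup{(D)}},
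\\
\sS^\mu (\sS \sJ)^\nu \, \sS^3 \sJ & \text{in case \textup{(B)}}.
\end{cases}
\]
In cases \textup{(B)} and \textup{(D)} there is no other face. In cases \textup{(A)} and \textup{(C)} there is one more face, and its type is the pair removed from $\phi$.
\end{lemma}

\begin{proof}
Once the faces are known, the genus follows from Lemma~\ref{lemma Euler}. In case (A) the faces are $\sS \sJ$ and $\sS$.

In case (B), three steps along $x$, $y$, $z$ lead from the initial gap of the first word to the gap after $z$ in the second word. Then $N - 2$ steps along $e_1, \ldots, e_{N - 2}$ lead to the final gap of the last word. Next, $\sJ (\sS \sJ)^{N - 2}$ leads to the initial gap of the second word, and $\sS^3 \sJ$ closes the face. So $F$ reads $\sS^N (\sS \sJ)^{N - 1} \sS^3 \sJ$. It contains all $N$ jumps and all $2 (N + 1)$ steps.

The core in case (C) arises from the one in case (B) by cutting off $(N - 1, 0)$. By Lemma~\ref{lemma cut} its faces have types $(N - 1, 0)$ and $(1, N + 4)$, and the latter contains the jump in the first word.

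In case (D) the thickening of the tree $e_1, \ldots, e_{N - 1}$ is a disc. The other $2 g$ edges are bands, whose ends are attached to this disc in the cyclic order $U V$. The circuits $\gamma_x$ form a basis of the first homology of the thickened graph. For $x \neq x'$ we have $\gamma_x \cdot \gamma_{x'} = 1$ modulo $2$ exactly when the occurrences of $x$ and $x'$ alternate in $U V$, that is, when $x$ and $x'$ come in the same order in $U$ and in $V$. The intersection matrix over $\bbF_2$ is thus block diagonal. Its blocks are the first of the matrices
\begin{equation} \label{equation blocks}
\begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad
\begin{pmatrix} 0 & 1 & 1 & 1 \\ 1 & 0 & 1 & 1 \\ 1 & 1 & 0 & 1 \\ 1 & 1 & 1 & 0 \end{pmatrix},
\end{equation}
except that for $\theta = \even_1$ the letters $x_1$, $y_1$, $x_2$, $y_2$ give one block equal to the second. Both matrices square to the identity over $\bbF_2$, so the intersection form is nondegenerate. The dimension of its radical is the number of boundary components minus one, hence $F$ is the only face. It has $N$ jumps and $2 (N - 1 + 2 g)$ steps, and it ends with $\sJ (\sS \sJ)^{N - 1}$ by Lemma~\ref{lemma chain}. So it reads $\sS^{N + 4 g - 2} (\sS \sJ)^N$, where $N + 4 g - 2 \geq 0$ because case (A) is excluded.
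\end{proof}

\begin{lemma} \label{lemma phi}
All cuts in the definition of $W := W (\phi, \theta)$ can be made, and $\phi_W = \phi$.
\end{lemma}

\begin{proof}
Renumber the pairs so that $(n_1, m_1), \ldots, (n_r, m_r)$ is the list $\phi'$ in the prescribed order. Then $r \geq 1$ and $m_1 \leq \cdots \leq m_r$. For $i \in [0, r - 1]$ put
\[
\nu_i := \nu - \sum_{l \leq i} n_l \qquad \text{and} \qquad \mu_i := \mu + \sum_{l \leq i} (2 - m_l).
\]
By Lemmas~\ref{lemma core} and~\ref{lemma cut}, the first $i - 1$ cuts leave a $(\nu_{i - 1}, \mu_{i - 1})$-segment. The $i$-th cut requires $n_i \leq \nu_{i - 1}$ and $m_i \leq \mu_{i - 1} + 1$. So we have to show that $\nu_i \geq 0$ and $\mu_i \geq 1$ for $i \in [1, r - 1]$.

In cases (A), (C) and (D), the definition of $(\nu, \mu)$ and~\eqref{equation sum} give
\[
\nu = \sum_{l = 1}^r n_l \qquad \text{and} \qquad \mu = 2 + \sum_{l = 1}^r (m_l - 2).
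\]
In particular $\nu_i \geq 0$. If $m_i \leq 1$, then $m_l \leq 1$ for all $l \leq i$, and $\mu_i \geq \mu + i \geq 1$. If $m_i \geq 2$, then $\mu_i = 2 + \sum_{l = i + 1}^r (m_l - 2) \geq 2$. After the last cut the remainder of $F$ has type $(\nu_{r - 1}, \mu_{r - 1}) = (n_r, m_r)$.

In case (B) we have $\kappa = 0$, so $m_l = n_l + 2$ for all $l$. Thus $n_r$ is the largest of the $n_l$, and $n_r \geq 1$. Consequently $\nu_i \geq n_r - 1 \geq 0$ and $\mu_i = \nu_i + 1 \geq 1$. The face $F$ has type $(N, N + 2)$, so its remainder has type $(n_r, n_r + 2) = (n_r, m_r)$.

In all cases $F$ has been divided into faces whose types form $\phi'$, and Lemma~\ref{lemma core} gives $\phi_W = \phi$.
\end{proof}

\begin{lemma} \label{lemma theta}
If $W := W (\phi, \theta)$, then $\theta_W = \theta$.
\end{lemma}

\begin{proof}
We may assume that $g \geq 1$. By Lemma~\ref{lemma cut}, the core and $W$ have the same closed surface, and the winding numbers of the circuits of the core may be computed in the core.

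In cases (B) and (C) consider the circuits with the edges $x$, $y$ and with the edges $y$, $z$. They are fundamental circuits in the one-face core of case (B), so they form a basis of $H_1 (\oSigma_W, \bbZ)$. Each has one ascent and one descent, hence $\theta_W = \kappa$ by~\eqref{equation gcd}, \eqref{equation boundary} and Lemma~\ref{lemma phi}. In case (B) we have $\kappa = 0$. In case (C) the number $N + 1$ divides $\kappa$, and the pair $(N - 1, 0)$ has $\kappa_i = - (N + 1)$, so $\kappa = N + 1$.

In case (D) the $2 g$ circuits $\gamma_x$ of the core form a basis of $H_1 (\oSigma_W, \bbZ)$, and $|w (\gamma_x)| = j$ by Lemma~\ref{lemma chain}. If $g = 1$, then $\theta_W = \gcd (\theta, \kappa) = \theta$. If $\theta = \odd$, then $j = 1$ and $\theta_W = \odd$.

Finally, let $\theta \in \{ \even, \even_0, \even_1 \}$. Then $j = 2$ and $\kappa$ is even. The circuits $\gamma_x$ and the boundary components generate $H_1 (\Sigma_W, \bbF_2)$ and have even winding numbers, so $\theta_W \neq \odd$. If $\kappa \equiv 2 \bmod 4$, then $\theta_W = \even = \theta$. If $\kappa \equiv 0 \bmod 4$, then the form $q$ is defined, and $q ([\gamma_x]) = 0$ for all $x$. We compute its Arf invariant block by block, using~\eqref{equation blocks}. On a sum of $l$ distinct basis vectors from one block, $q$ has the value $\binom{l}{2}$ modulo $2$. So $q$ takes the value $1$ on one of the $4$ vectors of a small block, and on $6 + 4 = 10$ of the $16$ vectors of the large block. The Arf invariants of the blocks are therefore $0$ and $1$, respectively. The large block is present exactly when $\theta = \even_1$, hence $\theta_W = \theta$.
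\end{proof}

\begin{proof}[Proof of Theorems~\ref{main theorem} and~\ref{main theorem bis}]
The first part of Theorem~\ref{main theorem bis} is given by Lemma~\ref{lemma Euler} and Proposition~\ref{proposition necessary}, and the second by Lemmas~\ref{lemma phi} and~\ref{lemma theta}.

Write a gentle algebra as $\Lambda (W)$. By Theorem~\ref{main theorem bis} the algebra $\Lambda (\phi_W, \theta_W)$ is defined. By the same theorem and Proposition~\ref{proposition APS}, $\Lambda (W)$ is derived equivalent to $\Lambda (\phi, \theta)$ if and only if $(\phi, \theta) = (\phi_W, \theta_W)$. This proves both parts of Theorem~\ref{main theorem}, and its last sentence is Lemma~\ref{lemma Euler}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary Fukaya}]
Put $\phi := [(n_i, n_i - w_i)]_i$. Since $\sum w_i = 2 \chi (\Sigma)$, this is a datum if and only if $w_i \leq n_i$ for all $i$, and then its genus is $g$. The divisibility conditions in the definition of $\Theta (\phi)$ hold for $\theta (\eta)$ automatically. So the conditions of the corollary say exactly that $\phi$ is a datum and $\theta (\eta) \in \Theta (\phi)$.

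Assume that they hold, and let $W := W (\phi, \theta (\eta))$. Every face of $W$ contains a jump, so $\Lambda (W)$ is homologically smooth. Its perfect derived category is the partially wrapped Fukaya category of $(\Sigma_W, \eta_W)$ with $n_i$ stops on the $i$-th boundary component~\cite{HKK, LP}. By~\cite[Corollary~1.10]{LP}, two graded surfaces with the same pairs $(n_i, w_i)$ and the same invariant $\theta$ are related by an orientation preserving homeomorphism which respects the stops and the homotopy classes of the line fields. Thus Theorem~\ref{main theorem bis} shows that $\calW (\Sigma, M, \eta)$ is equivalent to the perfect derived category of $\Lambda (W)$, in which $\Lambda (W)$ is a tilting object.

Conversely, let $T$ be a tilting object, which we may assume to be basic. Every basic silting object of $\calW (\Sigma, M, \eta)$ is the direct sum of the suitably graded arcs of an admissible dissection~\cite{JSW}, and this applies to $T$. The graded endomorphism algebra of such a sum is a graded gentle algebra with surface model $(\Sigma, M, \eta)$~\cite{HKK, LP}. It is finite-dimensional because all $n_i$ are positive, and it is concentrated in degree zero because $T$ is tilting. So it is $\Lambda (W)$ for a word system $W$ with $\phi_W = \phi$ and $\theta_W = \theta (\eta)$, and Theorem~\ref{main theorem bis} gives the conditions.
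\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary count}]
Let $v \geq c$. By Theorem~\ref{main theorem} we have to count the pairs $(\phi, \theta)$, where $\phi$ is a multiset of $c + 1 - 2 g$ nonzero elements of $\bbN^2$ with sum $(v - c + 1, v + c - 1)$, for some $g \in \bbN$. The number of ordered $(c + 1)$-tuples of elements of $\bbN^2$ with this sum is
\[
\binom{v + 1}{c} \binom{v + 2 c - 1}{c} = \frac{v^{2 c}}{(c!)^2} + O (v^{2 c - 1}),
\]
and $O (v^{2 c - 2})$ of them have a zero or a repeated entry. Dividing by $(c + 1)!$ we obtain the contribution of $g = 0$. There are $O (v^{2 c - 4})$ data with $g \geq 1$, and each has at most $N + 2 = O (v)$ labels, so they contribute only to the error term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amiot}
C.~Amiot, \emph{The derived category of surface algebras: the case of the torus with one boundary component}, Algebr. Represent. Theory \textbf{19} (2016), 1059--1080.

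\bibitem{APS}
C.~Amiot, P.-G.~Plamondon and S.~Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, Selecta Math. (N.S.) \textbf{29} (2023), Paper No.~30.

\bibitem{AH}
I.~Assem and D.~Happel, \emph{Generalized tilted algebras of type $A_n$}, Comm. Algebra \textbf{9} (1981), 2101--2125.

\bibitem{AS}
I.~Assem and A.~Skowro\'nski, \emph{Iterated tilted algebras of type $\tilde{A}_n$}, Math. Z. \textbf{195} (1987), 269--290.

\bibitem{Avella}
D.~Avella-Alaminos, \emph{Derived classification of gentle algebras with two cycles}, arXiv:0708.3839.

\bibitem{AG}
D.~Avella-Alaminos and C.~Geiss, \emph{Combinatorial derived invariants for gentle algebras}, J. Pure Appl. Algebra \textbf{212} (2008), 228--243.

\bibitem{BH}
C.~Bessenrodt and T.~Holm, \emph{$q$-Cartan matrices and combinatorial invariants of derived categories for skewed-gentle algebras}, arXiv:math/0504547.

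\bibitem{Bobinski}
G.~Bobi\'nski, \emph{The derived equivalence classification of gentle two-cycle algebras}, arXiv:1509.08631.

\bibitem{BGS}
G.~Bobi\'nski, C.~Geiss and A.~Skowro\'nski, \emph{Classification of discrete derived categories}, Cent. Eur. J. Math. \textbf{2} (2004), 19--49.

\bibitem{BM}
G.~Bobi\'nski and P.~Malicki, \emph{On derived equivalence classification of gentle two-cycle algebras}, Colloq. Math. \textbf{112} (2008), 33--72.

\bibitem{CT}
W.~Chang and Q.~Tang, \emph{Global-dimension spectra of gentle algebras}, arXiv:2611.12492.

\bibitem{HKK}
F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 247--318.

\bibitem{JSW}
H.~Jin, S.~Schroll and Z.~Wang, \emph{A complete derived invariant and silting theory for graded gentle algebras}, arXiv:2303.17474.

\bibitem{Kalck}
M.~Kalck, \emph{Derived categories of quasi-hereditary algebras and their derived composition series}, arXiv:1603.06490.

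\bibitem{KZ}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{LP}
Y.~Lekili and A.~Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. \textbf{376} (2020), 187--225.

\bibitem{Ni}
Z.~Ni, \emph{Derived equivalent gentle algebras which are not tilting-cotilting equivalent}, arXiv:2608.22929.

\bibitem{Opper}
S.~Opper, \emph{On auto-equivalences and complete derived invariants of gentle algebras}, arXiv:1904.04859.

\bibitem{OPS}
S.~Opper, P.-G.~Plamondon and S.~Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem{SZ}
J.~Schr\"oer and A.~Zimmermann, \emph{Stable endomorphism algebras of modules over special biserial algebras}, Math. Z. \textbf{244} (2003), 515--530.

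\bibitem{Schroll}
S.~Schroll, \emph{Trivial extensions of gentle algebras and Brauer graph algebras}, J. Algebra \textbf{444} (2015), 183--200.

\bibitem{Vossieck}
D.~Vossieck, \emph{The algebras with discrete derived category}, J. Algebra \textbf{243} (2001), 168--176.

\end{thebibliography}

\end{document}
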